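\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bfL}{{\mathbf L}}
\newcommand{\bfH}{{\mathbf H}}
\newcommand{\bfG}{{\mathbf G}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Fuk}{\operatorname{Fuk}}
\newcommand{\pb}{\operatorname{pb}}
\newcommand{\tel}{\operatorname{tel}}
\newcommand{\Cech}{\operatorname{\check{C}ech}}
\newcommand{\Lotimes}{\otimes^{\mathbb L}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Quantitative descent for the Fukaya category with supports}
\author{Claude}
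\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Mayer--Vietoris theorem for the Fukaya category with supports of Abouzaid, Groman and Varolgunes which applies to every finite cover by compact sets. Modulo $T^E$, the obstruction to descent dies when a cover is shrunk, provided that $E$ times a Poisson bracket invariant of the two covers is at most $1/4$. This constant does not depend on the manifold, the branes or the number of sets. For two sets it can be replaced by $1$, which is optimal. We deduce descent over the Novikov ring for asymptotically involutive covers, and show that this class is strictly larger than that of weakly involutive covers.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a closed symplectic manifold $M$. Abouzaid, Groman and Varolgunes attach to every compact $K\subset M$ an $A_\infty$ category $\Fuk_K$ over the Novikov ring $\Lambda_0$. They prove in \cite[Theorem 1.4]{AGV} that the functor
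\begin{equation}\label{eq-descent}
\Fuk_K\to\Cech(\Fuk;K_1,\ldots,K_N)
\end{equation}
is a quasi-isomorphism when $K=K_1\cup\ldots\cup K_N$ is a weakly involutive cover. This hypothesis asks that the sets be approximated from outside by sublevel sets of functions whose Poisson brackets vanish identically. Our aim is to replace it by an estimate which is valid for all covers (Theorem \ref{thm-main}), and to deduce that \eqref{eq-descent} is a quasi-isomorphism under a weaker hypothesis (Theorem \ref{thm-descent}). We point out three features of the results:
\begin{enumerate}
\item The estimate has a universal constant, and it is sharp for covers by two sets.
\item Descent holds for a sublevel set of a Hamiltonian together with \emph{any} compact invariant set of its flow. Such a pair need not be weakly involutive.
\item Descent holds for two domains with transverse boundaries as soon as the bracket of their defining functions vanishes to second order along the intersection of the boundaries.
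\end{enumerate}

The Mayer--Vietoris property originates in the work of Varolgunes on closed strings \cite{V1}, where exact commutation is required along a hypersurface called a barrier. Weakly involutive covers appear in \cite{V2}. The principle that a statement about commuting functions should persist with an error controlled by the uniform norm of the bracket is due, for quasi-states, to Entov, Polterovich and Zapolsky \cite{EPZ}; see \cite{Dic} for a recent application to non-displaceable fibres. The invariant which controls our error is, for two sets, the invariant $\pb_4$ of Buhovsky, Entov and Polterovich \cite{BEP}, for which Floer-theoretic lower bounds are given in \cite{BEP,Gan}. We are not aware of an earlier quantitative form of descent itself, for open or for closed strings.

We first describe the argument informally, and then state the results.

\subsection{A description of the argument}

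The morphism complexes of $\Fuk_K$ are the Floer complexes of the function $\varphi_K$ which is $0$ on $K$ and $+\infty$ elsewhere. A cover gives an $N$-dimensional cube of such functions, and descent is the acyclicity of the resulting cube of complexes. The proofs in \cite{V1,AGV} exhaust the indicator functions by smooth Hamiltonians whose cubes are acyclic for a dynamical reason. These Hamiltonians become arbitrarily steep, so that their flows amplify any failure of commutation.

We do not attempt such an exhaustion. Working modulo $T^E$, we show that every cohomology class of the cube already comes from the bounded functions $\min(\varphi_K,E)$. Given two nested covers, it therefore suffices to place a single acyclic cube of Hamiltonians, of height about $E$, between the bounded functions of the larger cover and the indicator functions of the smaller one. A cube is acyclic if, near each chord, it is constant in one of its $N$ directions. We write down cubes in which a chord would need a time of order $1/(E\beta)$ to violate this condition, where $\beta$ is the size of the brackets. Since chords last for time $1$, this gives the estimate.

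\subsection{Statement of the results}

We keep the standing assumptions of \cite{AGV}. Thus spherical classes of positive area in $M$ have non-negative Chern number; a ground ring, a bulk, a grading structure and a potential value are fixed; and \emph{brane} means an object of the categories $\Fuk_K$.

By a \emph{cover} we mean any tuple $\cK=(K_1,\ldots,K_N)$ of compact subsets of $M$. We put $K_I=\bigcap_{i\in I}K_i$ for non-empty $I\subset\{1,\ldots,N\}$, and $K_\varnothing=K=\bigcup_iK_i$. For a pair of branes $(\bfL_0,\bfL_1)$, the \emph{defect} of $\cK$ is the augmented \v{C}ech complex
\[
D(\cK)=\bigoplus_{I\subset\{1,\ldots,N\}}\Fuk_{K_I}(\bfL_0,\bfL_1),
\]
in which the degree of the summand $I$ is raised by $|I|$. Up to a shift, it is the cone of \eqref{eq-descent} on morphisms from $\bfL_0$ to $\bfL_1$. A \emph{thickening} of $\cK$ is a cover $\cK'$ such that each $K_i'$ is a neighbourhood of $K_i$. Restriction gives a chain map $D(\cK')\to D(\cK)$.

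\begin{defin}\label{def-pb}
For a thickening $\cK'$ of $\cK$, let
\[
\pb(\cK,\cK')=\inf\ \max_{i,j}\|\{f_i,f_j\}\|_{C^0},
\]
where the infimum is over smooth functions $f_1,\ldots,f_N$ on $M$ with $f_i\leq0$ on $K_i$ and $f_i\geq1$ on $M\setminus K_i'$. The cover $\cK$ is \emph{asymptotically involutive} if $\pb(\cK,\cK')=0$ for every thickening $\cK'$.
\end{defin}

For $N=2$ this number is $\pb_4(K_1,\overline{M\setminus K_1'},K_2,\overline{M\setminus K_2'})$. The next two theorems are proved in Section \ref{sec-conclusion}.

\begin{thm}\label{thm-main}
Let $\cK$ be any cover, $\cK'$ a thickening, and $E>0$. Suppose that
\[
E\cdot\pb(\cK,\cK')\leq\tfrac14,\qquad\text{or that}\qquad N=2\ \text{ and }\ E\cdot\pb(\cK,\cK')\leq1.
\]
Then, for every pair of branes, the restriction map
\begin{equation}\label{eq-restriction}
H^*\big(D(\cK')/T^E\big)\to H^*\big(D(\cK)/T^E\big)
\end{equation}
is zero. The constant $1$ cannot be increased.
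\end{thm}

In particular, modulo $T^E$, every \v{C}ech class of $\cK'$ glues to a class on $K$ after restriction to $\cK$, and a class on $K'$ which dies in the \v{C}ech complex of $\cK'$ restricts to zero on $K$.

\begin{thm}\label{thm-descent}
For every asymptotically involutive cover, the functor \eqref{eq-descent} is a quasi-isomorphism of $A_\infty$ categories over $\Lambda_0$.
\end{thm}

The following result, proved in Section \ref{sec-examples}, shows that Theorem \ref{thm-descent} contains \cite[Theorem 1.4]{AGV} and applies to strictly more covers. In it, the $g_i$ are smooth functions on $M$ and $C$ is a constant.

\begin{thm}\label{thm-examples}
The following covers are asymptotically involutive:
\begin{enumerate}
\item weakly involutive covers;
\item $K_1=\{g_1\leq0\}$, together with any compact set $K_2$ invariant under the Hamiltonian flow of $g_1$;
\item $K_i=\{g_i\leq0\}$, $1\leq i\leq N$, where $|\{g_i,g_j\}|\leq C|g_j|$ for all $i<j$;
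\item $K_i=\{g_i\leq0\}$, $i=1,2$, where $|\{g_1,g_2\}|\leq C(g_1^2+g_2^2)$;
\item two domains whose boundaries meet transversely along the centre of a barrier, in the sense of \cite[Section 1.3]{V1}, which points strictly out of both.
\end{enumerate}
There is a cover of type \textup{(2)}, in a closed aspherical $6$-manifold, which is not weakly involutive.
\end{thm}

Finally, Theorem \ref{thm-main} implies that the Fukaya category modulo $T^E$ is local at the length scale $\sqrt E$. Choose any metric of the form $\omega(\cdot,J\cdot)$ with $J$ compatible, and write $\cK^r$ for the cover by the closed $r$-neighbourhoods of the $K_i$.

\begin{cor}\label{cor-local}
Let $\cK$ be any cover with union $M$, and let $r\geq2\sqrt E$. Restriction induces an isomorphism of cohomological categories
\[
H^*\big(\Fuk_M/T^E\big)\cong\operatorname{im}\Big(H^*\big(\Cech(\Fuk;\cK^{2r})/T^E\big)\to H^*\big(\Cech(\Fuk;\cK^{r})/T^E\big)\Big).
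\]
\end{cor}

The paper is organized as follows. Section \ref{sec-examples} contains the examples: the proof of Theorem \ref{thm-examples}, and a computation on the torus which shows that the constant $1$ is optimal. Section \ref{sec-prelim} states what we need from the construction of $\Fuk_K$, which we take from \cite{AGV}; the descent theorem of that paper is not used. Section \ref{sec-cubes} proves the acyclicity criterion and the reduction to bounded functions. Section \ref{sec-MV} constructs the cubes of Hamiltonians and completes the proofs. Appendix \ref{sec-margin} treats a variant of the contractibility of the space of continuation data.

\section{Examples and computations}\label{sec-examples}

\subsection{Asymptotically involutive covers}

Recall from \cite[Definition 8.1]{AGV} that $\cK$ is weakly involutive if there are smooth functions $f_{i,1}<f_{i,2}<\ldots$ with $K_i=\bigcap_k\{f_{i,k}<0\}$ and $\{f_{i,k},f_{j,k}\}=0$. By compactness, $f_{i,k}$ is positive on any given compact set disjoint from $K_i$ once $k$ is large. After rescaling we obtain the following.

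\begin{lem}\label{lem-weak}
If $\cK$ is weakly involutive and $X_i$ is a compact set disjoint from $K_i$ for each $i$, there are Poisson commuting functions $f_i$ with $f_i<0$ on $K_i$ and $f_i\geq1$ on $X_i$. \qed
\end{lem}

Items (4) and (5) of Theorem \ref{thm-examples} are instances of a single criterion.

\begin{lem}\label{lem-area}
Let $K_i=\{g_i\leq0\}$ for $i=1,2$. Suppose that $|\{g_1,g_2\}|\leq b(g_1,g_2)$ near $\{g_1=g_2=0\}$, where $b\colon\bR^2\to[0,\infty)$ is continuous and $\int_{[0,\epsilon]^2}b^{-1}=\infty$ for every $\epsilon>0$. Then $(K_1,K_2)$ is asymptotically involutive.
\end{lem}

\begin{proof}
Given a thickening, choose $\epsilon>0$ so that $g_i\geq\epsilon$ outside $K_i'$, and so that the inequality holds on the preimage of $Q=[0,\epsilon]^2$. Let $\eta>0$. The integral of $(b+\delta)^{-1}$ over $Q$ tends to infinity as $\delta\to0$. Smoothing and normalizing, we find a smooth positive function $\sigma$ on $\bR^2$ with $\int_Q\sigma=1$ and $\sigma b\leq\eta$ on $Q$. Put
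\[
m(x_1)=\int_0^\epsilon\sigma(x_1,y)\,dy,\qquad
u_1=\int_0^{x_1}m(y)\,dy,\qquad
u_2=\frac1{m(x_1)}\int_0^{x_2}\sigma(x_1,y)\,dy.
\]
Then $du_1\wedge du_2=\sigma\,dx_1\wedge dx_2$. Moreover $u_i\leq0$ where $x_i\leq0$, and $u_i\geq1$ where $x_i\geq\epsilon$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $|\chi'|\leq2$. The functions $f_i=\chi(u_i(g_1,g_2))$ are allowed in Definition \ref{def-pb}. Their bracket $\chi'(u_1)\chi'(u_2)\,\sigma\,\{g_1,g_2\}$ vanishes outside the preimage of $Q$, and is bounded by $4\eta$.
\end{proof}

\begin{proof}[Proof of items \textup{(1)--(5)} of Theorem \ref{thm-examples}]
Fix a thickening, and let $X_i$ be the closure of $M\setminus K_i'$. Item (1) follows from Lemma \ref{lem-weak}.

For (2) we average along the flow, as in \cite{BEP}. Let $f_1$ be a positive multiple of $g_1$ which is at least $1$ on $X_1$, and let $\phi^t$ be its flow. For $R>0$, the compact set $\bigcup_{t\in[0,R]}\phi^t(X_2)$ is disjoint from $K_2$ by invariance. Choose a smooth $\chi$ equal to $1$ on this set and to $0$ on $K_2$. Then $f_2=R^{-1}\int_0^R\chi\circ\phi^t\,dt$ is $0$ on $K_2$ and $1$ on $X_2$. If $0\leq\chi\leq1$, we have $|\{f_1,f_2\}|=R^{-1}|\chi\circ\phi^R-\chi|\leq R^{-1}$.

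For (3), choose $\epsilon>0$ with $g_j\geq\epsilon$ on $X_j$. Take $f_j=\chi_j(g_j)$, where $\chi_j$ is $0$ on $(-\infty,0]$ and $1$ on $[\epsilon,\infty)$. For $i<j$,
\[
|\{f_i,f_j\}|\leq C\,\sup|\chi_i'|\cdot\sup|x\chi_j'(x)|.
\]
The last factor can be made arbitrarily small, because $\int_0^\epsilon dx/x=\infty$. Choosing $\chi_1,\ldots,\chi_N$ in this order makes all the brackets as small as we wish.

Item (4) is Lemma \ref{lem-area} with $b=C(x_1^2+x_2^2)$.

In (5), the barrier is an embedded hypersurface $Z\times[-\epsilon,\epsilon]$ with coisotropic slices $Z\times\{a\}$, and $Z\times\{0\}=\partial K_1\cap\partial K_2$. Since it points strictly outwards, we can multiply regular defining functions $g_i$ of the domains by positive functions so that $g_1=g_2=a$ on $Z\times\{a\}$ for small $a$. Near $Z\times\{0\}$ the map $(g_1,g_2)$ is a submersion, and the slices are its fibres over the diagonal. They are coisotropic, so $\{g_1,g_2\}$ vanishes on them. Thus Lemma \ref{lem-area} applies with $b=C|x_1-x_2|$.
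\end{proof}

\subsection{A cover which is not weakly involutive}

Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $v\in\bR^2$ be an eigenvector of length $1/2$ for the eigenvalue $\lambda>1$. Write $\bT^2=\bR^2/\bZ^2$. Equip $\widehat M=\bT^2\times\bT^2\times\bR^2$ with coordinates $(p,q,h,t)$ and the form $\omega=\sum dp_i\wedge dq_i+dh\wedge dt$. Let $M$ be the quotient by
\[
(p,q,h+1,t)\sim(p,q,h,t),\qquad (p,q,h,t+1)\sim(Ap,A^{-1}q,h,t).
\]
This is a closed aspherical symplectic manifold. It has branes, for example on the Lagrangian $\{p=0,\ h=0\}$, whose relative $\pi_2$ vanishes. Set
\[
K_1=\{-\cos2\pi h\leq0\},\qquad K_2=\{p=0\}.
\]
The flow of a function of $h$ changes only $t$, so this cover is of type (2). Let $X_1$ and $X_2$ be the images in $M$ of $\{h=1/2\}$ and $\{p=v,\ t=0\}$. Each $X_i$ is compact and disjoint from $K_i$.

\begin{prop}\label{prop-strict}
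For every neighbourhood $U$ of $K_2$ there is a $c>0$ such that $\|\{f_1,f_2\}\|_{C^0}\geq c$ whenever $f_1\leq0$ on $K_1$, $f_2\leq0$ on $U$, and $f_i\geq1$ on $X_i$ for $i=1,2$.
\end{prop}

By Lemma \ref{lem-weak}, the cover is therefore not weakly involutive, which completes the proof of Theorem \ref{thm-examples}. By item (5), no sufficiently small thickening of it satisfies the barrier condition either.

\begin{proof}
We deform the symplectic form, following \cite{BEP} (see also \cite{Buh}). Choose $n\geq1$ so large that $\{p=\lambda^{-n}v,\ t=0\}$ projects into $U$. Note that $\{p=\lambda^{-n}v,\ t=n\}$ projects onto $X_2$. We show that $c=1/(2n)$ works.

Suppose that $\|\{f_1,f_2\}\|_{C^0}<1/(2n)$. Put $F_i=\chi(f_i)$, where $\chi$ is $0$ near $(-\infty,0]$, is $1$ near $[1,\infty)$, and has $|\chi'|\leq2$. Then $\|\{F_1,F_2\}\|_{C^0}<2/n$. The cohomologous forms $\omega_s=\omega-s\,dF_1\wedge dF_2$ on $M$ satisfy $\omega_s^3=(1\pm s\{F_1,F_2\})\,\omega^3$, so they are symplectic for $0\leq s\leq n/2$.

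Let $R=[0,1/2]\times[0,n]$, and consider
\[
P=\{\lambda^{-n}v\}\times\bT^2\times\partial R\subset\widehat M.
\]
Near the four sides of $P$ we have, respectively, $F_1=0$, $F_1=1$, $F_2=0$ and $F_2=1$. Hence $dF_1\wedge dF_2$ vanishes near $P$, and its integral over a copy of $R$ is $1$. Round the corners of $R$ slightly inwards, and let $s\leq n/2$ be the resulting area. Then $P$ is a Lagrangian torus for $\omega_s$, and $\omega_s$ vanishes on the class of $R$, which generates $\pi_2(\widehat M,P)$.

The Moser isotopy of the closed manifold $M$ lifts to $\widehat M$. It carries $P$ to a closed Lagrangian of $(\bT^4\times\bR^2,\omega)$ which bounds no disc of non-zero area. This contradicts Gromov's theorem that $V\times\bR^2$ contains no such Lagrangian when $V$ is closed and its symplectic form vanishes on $\pi_2(V)$ \cite[Section 2.3.B]{Gr}.
\end{proof}

\subsection{The computation on the torus}

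Let $M=(\bR/20\bZ)^2$, with form $dp\wedge dq$ and empty bulk. Put any brane structures on $L_0=\{p=0\}$ and $L_1=\{q=0\}$, and take
\[
\cK=(L_0,L_1),\qquad\cK'=(\{|p|\leq1\},\{|q|\leq1\}).
\]
Smoothing $|p|$ and $|q|$ shows that $\pb(\cK,\cK')\leq1$. So the following result gives the last assertion of Theorem \ref{thm-main}. Its proof uses Lemmas \ref{lem-model} and \ref{lem-square} below.

\begin{prop}\label{prop-sharp}
In this example, the map \eqref{eq-restriction} is non-zero for $1<E\leq2$.
\end{prop}

\begin{proof}
All complexes are taken modulo $T^E$ and for the pair $(\bfL_0,\bfL_1)$.

\textbf{Step 1: Reduction.} By Lemma \ref{lem-square}(2), restriction from $M$ to a compact set containing $L_0$ or $L_1$ is a quasi-isomorphism. For both covers, the defect is therefore naturally quasi-isomorphic to a shift of the cone of the restriction from $M$ to the intersection of the two sets. The connecting map from the cohomology of the cone for $\cK'$ to $H^*(\Fuk_M)$ factors through \eqref{eq-restriction}. So it suffices to find a non-zero class on $M$ which restricts to zero on $Q=[-1,1]^2$.

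\textbf{Step 2: A Hamiltonian with three chords.} For small $\delta>0$, choose a smooth $20$-periodic function $g\geq0$ such that
\begin{itemize}
\item $g=0$ on $[-1,1]$, and $-1\leq g'\leq3$ everywhere;
\item $g'$ is non-decreasing on $[1,3]$, and equals $3$ on $[1+\delta,3]$;
\item $g'(a)=a$ has a single solution $a\in(1,1+\delta)$, and $g''(a)>1$.
\end{itemize}
Let $H_t=\beta_1(t)g(q)+\beta_2(t)g(p)$, where $\beta_1,\beta_2\geq0$ have integral $1$ and are supported in $(0,1/2)$ and $(1/2,1)$ respectively. Then $H\geq0$, and $H=0$ on $Q$.

A path from $L_0$ to $L_1$ lifts uniquely to a path in $\bR^2$ between the corresponding coordinate axes. In the conventions of \cite{AGV} we have $X_H=\partial_qH\,\partial_p-\partial_pH\,\partial_q$. The topological energy of a strip is the action $S=\int p\,dq+\int H\,dt$ of its output minus that of its input. A chord of $H$ is determined by its position $(p,q)$ at time $1/2$, and
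\[
p=g'(q),\qquad q=g'(p),\qquad S=g(p)+g(q)-pq.
\]
Both coordinates lie in $[-1,3]$. If one of them lies in $[-1,1]$, both vanish. Otherwise the monotonicity of $g'$ forces $p=q$. We find three chords
\[
x=(0,0),\qquad y=(a,a),\qquad z=(3,3),
\]
which are non-degenerate because $g''(p)g''(q)\neq1$. Their actions are $0$, $-B$ and $S(z)$, where $B\to1$ and $S(z)\to3$ as $\delta\to0$. Fix $\delta$ and $\epsilon>0$ with $\epsilon<B$, $B+2\epsilon<E$ and $S(z)>2$.

\textbf{Step 3: The differential.} Up to a unit, the coefficient of $x$ in $dy$ does not depend on the almost complex structure, since there are no bubbles and no chord has action in $(-B,0)$. After applying the flow of $H$, we may compute it by counting holomorphic strips with boundary on the curves $\{p=g'(q)\}$ and $\{q=g'(p)\}$. Their arcs from $x$ to $y$ are mirror images on opposite sides of the diagonal, and bound an embedded bigon with convex corners. Its Riemann map is the only strip joining these points, and it is regular \cite{dSRS}. Since $z$ contributes only with energy greater than $E$, we get $dy=uT^Bx$ for a unit $u$.

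\textbf{Step 4: Conclusion.} The constant Hamiltonian $-2\epsilon$ has a single generator $x_0$. Continuation to a larger negative constant multiplies it by a power of $T$ with exponent less than $2\epsilon$. By Lemma \ref{lem-model}, $T^Bx_0$ thus defines a non-zero class on $M$. By the values of the action, continuation from $-2\epsilon$ to $H-\epsilon$ takes $x_0$ to a multiple of $x$, and hence takes $T^Bx_0$ to a boundary. As $H-\epsilon$ is negative on $Q$, the class restricts to zero on $Q$.
\end{proof}

\section{Preliminaries from Floer theory with supports}\label{sec-prelim}

From now on we fix branes $(\bfL_0,\bfL_1)$ with underlying Lagrangians $(L_0,L_1)$. A \emph{chord} of $H\colon[0,1]\times M\to\bR$ is a time-one trajectory from $L_0$ to $L_1$. Inequalities between Hamiltonians are pointwise on $[0,1]\times M$.

\subsection{Continuation data}

A \emph{Floer datum} is a regular pair $\bfH=(H,J)$ as in \cite[Section 4.1]{AGV}. A generic Hamiltonian is admissible, and every admissible Hamiltonian is part of a Floer datum. The complex $CF(\bfH)$ is a direct sum of free $\Lambda_0$-modules of rank one, indexed by the finitely many chords of $H$. We write $\bfH+c=(H+c,J)$ for a constant $c$.

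A \emph{continuation datum} $\fd$ is a multimorphism of dimension $0$ with one input \cite[Section 4.2]{AGV}. It consists of a chain of strips $\Sigma^v$, each carrying a family of Hamiltonians $H^v$, a family of almost complex structures, and a closed $1$-form $\alpha^v$. We call
\[
\mu(\fd)=\sum_v\int_{\Sigma^v}\min_{x\in M}\big(d_{\Sigma^v}H^v(\cdot,x)\wedge\alpha^v\big)
\]
its \emph{margin}. Each summand is required to be positive. A solution $u$ is counted with weight $T^{E_{\mathrm{top}}(u)}$, and \cite[Appendix B]{AGV} gives
\begin{equation}\label{eq-energy}
E_{\mathrm{top}}(u)\geq E_{\mathrm{geo}}(u)+\mu(\fd).
\end{equation}

Let $\cA$ be the following dg category. Its objects are the Floer data. If $H<H'$, then $\cA(\bfH,\bfH')$ is the complex of cubical chains of regular continuation data from \cite[Section 5]{AGV}, with coefficients in $\Lambda_0$. The only other morphisms are the multiples of the identities. The Floer functor makes $CF$ a module over $\cA$, and the augmentation of cubical chains makes $\Lambda_0$ a module on the other side. We keep the algebraic conventions of \cite[Section 7]{AGV}. In particular, $\Lotimes$ denotes the two-sided bar complex, which is free over $\Lambda_0$ and computes the derived tensor product. Note that a quasi-isomorphism between complexes without $T$-torsion remains one modulo $T^E$.

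For $E\geq0$ and $H+E<H'$, let $\cA^E(\bfH,\bfH')\subset\cA(\bfH,\bfH')$ be spanned by the cubes on which $\mu>E$. For other pairs, put $\cA^E(\bfH,\bfH')=0$. Margins add under composition, so $\cA^E$ is an $\cA$-bimodule. By \eqref{eq-energy}, its elements act on Floer complexes by maps divisible by $T^E$.

\begin{lem}\label{lem-contractible}
If $E\geq0$ and $H+E<H'$, the augmentation $\cA^E(\bfH,\bfH')\to\Lambda_0$ is a quasi-isomorphism.
\end{lem}

This is a variant of \cite[Proposition 4.23]{AGV}, and is proved in Appendix \ref{sec-margin}.

\subsection{Semicontinuous Hamiltonians}

It is convenient to attach Floer complexes to semicontinuous functions, as Groman does in \cite{Gro}. For a lower semicontinuous $\varphi\colon[0,1]\times M\to\bR\cup\{+\infty\}$, let $\cA_\varphi\subset\cA$ be the full subcategory of data with $H<\varphi$, and define
\[
C(\varphi)=CF\Lotimes_{\cA_\varphi}\Lambda_0,\qquad C_E(\varphi)=C(\varphi)/T^E.
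\]
An inequality $\varphi\leq\varphi'$ gives an inclusion $C(\varphi)\subset C(\varphi')$. Recall that $\varphi_K$ is $0$ on $K$ and $+\infty$ elsewhere.

\begin{lem}\label{lem-model}
\begin{enumerate}
\item If $\varphi_1\leq\varphi_2\leq\ldots$ has pointwise supremum $\varphi$, then $C(\varphi)=\bigcup_kC(\varphi_k)$.
\item Naturally in $\varphi$, we have $H^*(C_E(\varphi))=\varinjlim_{H<\varphi}H^*(CF(\bfH)/T^E)$, where the limit is along continuation maps.
\item There are quasi-isomorphisms $C_E(\varphi_K)\to\Fuk_K(\bfL_0,\bfL_1)/T^E$ which commute strictly with restriction.
\end{enumerate}
\end{lem}

\begin{proof}
If $H<\varphi$, the increasing open sets $\{H<\varphi_k\}$ cover the compact space $[0,1]\times M$. Hence $H<\varphi_k$ for some $k$, which proves (1).

Choose Floer data with $H_1<H_2<\ldots$ and $\sup H_k=\varphi$, and regular continuation data between consecutive terms. For each object $\bfH$ of $\cA_\varphi$ we have $H<H_k$ for large $k$, and then $\cA(\bfH,\bfH_k)\to\Lambda_0$ is a quasi-isomorphism by Lemma \ref{lem-contractible}. Under this condition, \cite[Lemma 7.4]{AGV} states that
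\begin{equation}\label{eq-cofinal}
\tel_kF(\bfH_k)\to F\Lotimes_{\cA_\varphi}\Lambda_0
\end{equation}
is a quasi-isomorphism for every module $F$. Taking $F=CF$ gives (2).

The complex $\Fuk_K(\bfL_0,\bfL_1)$ is the completion of a sum over levelled trees. The complex $C(\varphi_K)$ maps into the part indexed by linear trees, compatibly with restriction. By \cite[Proposition 7.1]{AGV}, the composite of this map with \eqref{eq-cofinal} is a quasi-isomorphism after completing the telescope. Completion does not affect the reduction modulo $T^E$, so (3) follows.
\end{proof}

An \emph{$N$-cube} $\varphi_\bullet$ is a family of lower semicontinuous functions $\varphi_I$, indexed by the subsets of $\{1,\ldots,N\}$, with $\varphi_I\leq\varphi_{I'}$ for $I\subset I'$. The complexes $C_E(\varphi_I)$ form a strictly commutative cube, and we denote its total complex by $D_E(\varphi_\bullet)$. A cover gives the cube $\varphi^{\cK}_I=\varphi_{K_I}$. By Lemma \ref{lem-model}(3),
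\begin{equation}\label{eq-defect-model}
H^*\big(D_E(\varphi^{\cK}_\bullet)\big)\cong H^*\big(D(\cK)/T^E\big),
\end{equation}
compatibly with restriction. By Lemma \ref{lem-model}(1), the cohomology of $D_E$ takes increasing limits of cubes to direct limits. We refer to this property as \emph{continuity}.

\section{Acyclic cubes of Hamiltonians}\label{sec-cubes}

\subsection{Continuation maps at low energy}

\begin{lem}\label{lem-low}
Let $\bfG$ and $\bfG'$ be Floer data with $G\leq G'$. For all sufficiently small $\hbar>0$, both Floer differentials vanish modulo $T^\hbar$, and for every $\eta>0$ the continuation map
\[
CF(\bfG)/T^\hbar\to CF(\bfG'+\eta)/T^\hbar
\]
has the following properties:
\begin{enumerate}
\item Its matrix entry between two chords vanishes unless they are the same path in $M$.
\item If $G=G'$ near the graph of a chord $\gamma$, its entry from $\gamma$ to $\gamma$ is $T^\eta$ times a unit.
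\end{enumerate}
\end{lem}

\begin{proof}
Non-constant Floer strips have energy bounded away from zero, which gives the claim about the differentials. Consequently the continuation map modulo $T^\hbar$ does not depend on the regular datum used to compute it.

Let $\rho(s)$ be a non-decreasing cutoff from $0$ to $1$. Consider the continuation equation for $G_s=(1-\rho(s))G+\rho(s)G'$ and any interpolation of the almost complex structures. Since $\partial_sG_s\geq0$, its stable solutions satisfy $E_{\mathrm{top}}\geq E_{\mathrm{geo}}\geq0$. Those with $E_{\mathrm{top}}=0$ have no breaking or bubbles, and are stationary: $u(s,t)=\gamma(t)$. The topological energy is eventually constant along a Gromov convergent sequence. By compactness, once $\hbar$ is small, every stable solution with $E_{\mathrm{top}}\leq\hbar$ has $E_{\mathrm{top}}=0$.

Adding $\eta\rho(s)$ to $G_s$ leaves the equation unchanged and raises all energies by $\eta$. The result is a continuation datum from $\bfG$ to $\bfG'+\eta$ with margin at least $\eta$. Approximate it in $C^\infty$ by regular data $\fd_\nu$, perturbing over a fixed compact part of the strip. Any sequence of solutions for $\fd_\nu$, $\nu\to\infty$, of energy less than $\hbar$ has a subsequence converging to a stationary solution. For large $\nu$, all such solutions therefore have the same chord at both ends. This proves (1).

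In the situation of (2), the stationary solution at $\gamma$ has index $0$. It is regular by \cite[Lemma 8.17]{AGV}, which asserts this whenever $\partial_sG_s$ vanishes to second order along $\gamma$. By the implicit function theorem, for large $\nu$ there is exactly one solution for $\fd_\nu$ near it, and this solution has energy $\eta$. By the previous paragraph, no other solution from $\gamma$ to $\gamma$ contributes modulo $T^\hbar$.
\end{proof}

\subsection{Separated cubes}

\begin{defin}\label{def-separated}
An $N$-cube $H_\bullet$ of smooth functions on $M$ is \emph{separated} if there are open sets $W_1,\ldots,W_N\subset M$ such that
\begin{enumerate}
\item $H_{I\cup\{i\}}=H_I$ on $W_i$, for all $i$ and $I$;
\item every chord of every $H_I$ is contained in one of the $W_i$.
\end{enumerate}
\end{defin}

No non-degeneracy is assumed. The next result is a version of \cite[Proposition 4.1.1]{V1} for cubes of any dimension, and the idea of keeping only the solutions of zero energy comes from there. Since our cubes of complexes commute strictly, we only have to examine their edges.

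\begin{prop}\label{prop-acyclic}
If $H_\bullet$ is separated, then $D_E(H_\bullet)$ is acyclic for every $E>0$.
\end{prop}

\begin{proof}
\textbf{Step 1: Perturbation.} Perturb the constants $-1/k$ generically to get time-dependent functions $h_1<h_2<\ldots$, tending to $0$ in $C^\infty$, such that all the $H_I+h_k$ are admissible. Condition (1) of Definition \ref{def-separated} still holds for $H_\bullet+h_k$. So does condition (2) for large $k$: otherwise the Arzel\`a--Ascoli theorem would give a chord of some $H_I$ contained in none of the open sets $W_i$. By continuity, it suffices to treat $G_\bullet=H_\bullet+h_k$ for each such $k$.

\textbf{Step 2: Splitting by chords.} Extend each $G_I$ to a Floer datum $\bfG_I$. Take $\hbar=E/n$, with the integer $n$ so large that Lemma \ref{lem-low} applies to all pairs $(\bfG_I,\bfG_{I'})$ with $I\subseteq I'$. The powers of $T^\hbar$ give a finite filtration of $D_E(G_\bullet)$ whose graded pieces are copies of $D_\hbar(G_\bullet)$. So it is enough to show that the latter is acyclic.

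Filter $D_\hbar(G_\bullet)$ by $|I|$. By Lemma \ref{lem-model}(2), the first page of the spectral sequence is the total complex of the cube of modules
\[
V_I=H^*(C_\hbar(G_I))=\varinjlim_{\epsilon\to0}CF(\bfG_I-\epsilon)/T^\hbar.
\]
The transition maps of these limits and the edges of the cube are given by continuation maps from $\bfG_I-\epsilon$ to $\bfG_{I'}-\epsilon'$ with $\epsilon'<\epsilon$. Lemma \ref{lem-low} applies to them with $\eta=\epsilon-\epsilon'$. By its first item, $V_\bullet$ is a direct sum of cubes $V_\bullet(\gamma)$ indexed by paths, where $V_I(\gamma)=0$ unless $\gamma$ is a chord of $G_I$.

\textbf{Step 3: Cancellation.} Let $\gamma$ be a chord of one of the Hamiltonians, and choose $i$ with $\gamma\subset W_i$. We claim that $V_I(\gamma)\to V_{I\cup\{i\}}(\gamma)$ is an isomorphism for every $I\not\ni i$. The functions $G_I$ and $G_{I\cup\{i\}}$ agree near $\gamma$, so it is a chord of both or of neither. In the second case both modules vanish. In the first case, the edge map and the transition maps of both limits, from stage $\epsilon$ to stage $\epsilon'$, are all $T^{\epsilon-\epsilon'}$ times a unit. The edge map thus has the same kernel as the transition map of the source, and the same image as that of the target. This proves the claim.

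The total complex of each $V_\bullet(\gamma)$ is therefore the cone of an isomorphism, and the second page of the spectral sequence vanishes.
\end{proof}

\subsection{Truncating indicator functions}

\begin{lem}\label{lem-square}
Let $K\subset M$ be compact and $E>0$.
\begin{enumerate}
\item The following square, in which $E$ also denotes the constant function, has acyclic total complex:
\[
\begin{tikzcd}
C_E(\min(\varphi_K,E))\ar[r]\ar[d]&C_E(\varphi_K)\ar[d]\\
C_E(E)\ar[r]&C_E(\varphi_K+E).
\end{tikzcd}
\]
\item If $K$ contains $L_0$ or $L_1$, then $C_E(0)\to C_E(\varphi_K)$ is a quasi-isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g\geq0$ be smooth with zero set $K$. Let $\sigma$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $A_k=E\sigma(kg)$ and $B_k=k\sigma(kg-2)$. The square
\[
H_\varnothing=A_k,\qquad H_1=A_k+B_k,\qquad H_2=E,\qquad H_{12}=E+B_k
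\]
is separated by $W_1=\{kg<2\}$ and $W_2=\{kg>1\}$, because all four flows preserve $g$. As $k\to\infty$ it increases to the square in (1), which is acyclic by Proposition \ref{prop-acyclic} and continuity.

In (2), every chord of $0$ or of $B_k$ lies in $\{g=0\}$. So the $1$-cube $0\leq B_k$ is separated by $\{kg<2\}$, and we conclude in the same way (compare \cite[Section 2.2]{AGV}).
\end{proof}

Adding $E$ to a Hamiltonian multiplies continuation maps by $T^E$. We need this fact in a form which is coherent over a cube. Applying it one vertex at a time would cost a factor depending on $N$.

\begin{lem}\label{lem-shift}
For every cube $\varphi_\bullet$, the map $D_E(\varphi_\bullet)\to D_E(\varphi_\bullet+E)$ is zero on cohomology.
\end{lem}

\begin{proof}
For a single function $\varphi$, consider the double bar complex
\[
X(\varphi)=CF\Lotimes_{\cA_\varphi}\cA^E\Lotimes_{\cA_{\varphi+E}}\Lambda_0.
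\]
It is spanned by elements $\xi=x[a_1|\ldots|a_p]\,m\,[b_1|\ldots|b_q]$, where $x$ is a Floer cochain and $m\in\cA^E$. There are two chain maps
\[
r\colon X(\varphi)\to C(\varphi),\qquad \ell\colon X(\varphi)\to C(\varphi+E).
\]
The map $r$ vanishes unless $q=0$, in which case it applies the augmentation to $m$. The map $\ell$ vanishes unless $p=0$, in which case it lets $m$ act on $x$. In particular $\ell$ is divisible by $T^E$.

The map $r$ is a quasi-isomorphism. To see this, let $H<\varphi$, and let $\bfH_k$ increase to $\varphi+E$. Then $H+E<H_k$ for large $k$. By \eqref{eq-cofinal} for the module $\cA^E(\bfH,-)$ and by Lemma \ref{lem-contractible}, the augmentation
\[
\cA^E(\bfH,-)\Lotimes_{\cA_{\varphi+E}}\Lambda_0\to\Lambda_0
\]
is a quasi-isomorphism. This holds for every object $\bfH$ of $\cA_\varphi$, and $r$ is obtained by taking the derived tensor product with $CF$.

Regarding $m$ as one more bar entry defines a map $s\colon X(\varphi)\to C(\varphi+E)$ of degree $-1$:
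\[
s(\xi)=\pm\,x[a_1|\ldots|a_p|m|b_1|\ldots|b_q].
\]
The sign is the Koszul sign for inserting the suspension of $m$. The terms of $s(d\xi)$ cancel all terms of $d(s\xi)$, except for the first face when $p=0$ and the last face when $q=0$. These are $\ell$ and $\iota r$, where $\iota\colon C(\varphi)\to C(\varphi+E)$ is the inclusion. Thus
\[
ds+sd=\ell-\iota r.
\]

The maps $r$, $\ell$ and $s$ commute strictly with the inclusions given by increasing $\varphi$, so they pass to total complexes of cubes. There, modulo $T^E$, the map $\iota r$ is null-homotopic and $r$ is a quasi-isomorphism. Hence $\iota$ is zero on cohomology.
\end{proof}

\begin{prop}\label{prop-bounded}
For every cover $\cK$, each class in $H^*(D_E(\varphi^{\cK}_\bullet))$ comes from $H^*(D_E(\min(\varphi^{\cK}_\bullet,e)))$ for some $0<e<E$.
\end{prop}

\begin{proof}
Write $\varphi_\bullet=\varphi^{\cK}_\bullet$. Apply Lemma \ref{lem-square}(1) to each $K_I$ and totalize over $I$. This gives a square with corners $D_E(\min(\varphi_\bullet,E))$, $D_E(\varphi_\bullet)$, $D_E(E)$ and $D_E(\varphi_\bullet+E)$. Filtering by $|I|$ shows that its total complex is acyclic. The complex $D_E(E)$ of the constant cube is also acyclic. We obtain an exact sequence
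\[
H^*(D_E(\min(\varphi_\bullet,E)))\to H^*(D_E(\varphi_\bullet))\to H^*(D_E(\varphi_\bullet+E)).
\]
The second map is zero by Lemma \ref{lem-shift}, so the first is onto. Finally, $\min(\varphi_\bullet,e)$ increases to $\min(\varphi_\bullet,E)$ as $e$ increases to $E$, and we apply continuity.
\end{proof}

\section{The quantitative Mayer--Vietoris property}\label{sec-MV}

\subsection{Reduction to a single cube}

In view of Section \ref{sec-cubes}, what remains is the following statement, which involves no Floer theory.

\begin{prop}\label{prop-cube}
Let $f_1,\ldots,f_N$ be as in Definition \ref{def-pb}, and put $\beta=\max_{i,j}\|\{f_i,f_j\}\|_{C^0}$. Let $e>0$. Suppose that $e\beta<1/4$, or that $N=2$ and $e\beta<1$. Then there is a separated cube $H_\bullet$ such that, for all $I$,
\begin{equation}\label{eq-sandwich}
0\leq H_I\leq e,\qquad H_I=0\ \text{ on }K_I,\qquad H_I=e\ \text{ on }M\setminus K_I'.
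\end{equation}
\end{prop}

We treat the two cases in turn.

\subsection{Two subsets}

Choose $0<\delta<1/2$ with $e\beta<(1-2\delta)^2$. Let $\chi\colon\bR\to[0,e]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $e$ on $[1,\infty)$, with $|\chi'|\leq e/(1-2\delta)$. Put $H=\chi(f_1)$. Let $a,b\colon M\to[0,1]$ be smooth functions of $f_2$ such that
\[
a=\begin{cases}0,&f_2\leq0,\\1,&f_2\geq\delta,\end{cases}
\qquad\qquad
b=\begin{cases}0,&f_2\leq1-\delta,\\1,&f_2\geq1.\end{cases}
\]
No bound on their derivatives is needed. Define
\begin{align*}
H_\varnothing&=aH,& H_1&=H,\\
H_2&=aH+b(e-H),& H_{12}&=H+b(e-H).
\end{align*}
We have $H=0$ on $K_1$ and $H=e$ outside $K_1'$. We also have $a=b=0$ on $K_2$ and $a=b=1$ outside $K_2'$. This gives \eqref{eq-sandwich}.

The differences along the edges are
\[
H_1-H_\varnothing=H_{12}-H_2=(1-a)H,\qquad H_2-H_\varnothing=H_{12}-H_1=b(e-H).
\]
They are non-negative, and vanish on $W_1=\{f_2>\delta\}$ and $W_2=\{f_2<1-\delta\}$ respectively.

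A trajectory contained in neither $W_1$ nor $W_2$ has a segment which crosses $W_1\cap W_2$, and along this segment $f_2$ changes by $1-2\delta$. On $W_1\cap W_2$ all four Hamiltonians equal $H$, so the speed of $f_2$ is at most $e\beta/(1-2\delta)<1-2\delta$. The crossing takes more than unit time. Hence the square is separated. \qed

\subsection{Any number of subsets}

Choose $0<\delta<1/4$ so that $w=\frac12-2\delta$ satisfies $e\beta<w^2$. On $\bR^N$, define
\[
u_\varnothing(x)=\min_kx_k,\qquad
u_I(x)=\max\Big(u_\varnothing(x),\ \max_{i\in I}x_i-\tfrac12\Big)\quad(I\neq\varnothing).
\]
These functions increase with $I$, and are $1$-Lipschitz for the sup norm. Let $\kappa$ be $0$ on $(-\infty,\delta]$, equal to $e$ on $[\frac12-\delta,\infty)$, and affine in between; its slope is $e/w$. Let $\theta\geq0$ be a smooth function of integral $1$ supported in $[-\delta,\delta]^N$. With $f=(f_1,\ldots,f_N)$, set
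\[
h_I=(\kappa\circ u_I)*\theta,\qquad H_I=h_I\circ f.
\]
This is a cube of smooth functions with values in $[0,e]$. For every $I$, including $I=\varnothing$, we have $u_I\circ f\leq0$ on $K_I$ and $u_I\circ f\geq\frac12$ outside $K_I'$. Translation by a point of the support of $\theta$ changes $u_I$ by at most $\delta$. This gives \eqref{eq-sandwich}.

We have $u_{I\cup\{i\}}=u_I$ wherever $x_i-\min_kx_k\leq\frac12$. It follows that $H_{I\cup\{i\}}=H_I$ on
\[
W_i=\{f_i-\min_kf_k<w\}.
\]

The function $h_I$ is $(e/w)$-Lipschitz for the sup norm, which means that $\sum_j|\partial_jh_I|\leq e/w$. This is the reason the constant does not depend on $N$: for every $k$,
\[
|\{f_k,H_I\}|\leq\sum_j|\partial_jh_I|\,|\{f_k,f_j\}|\leq e\beta/w<w.
\]
Given a chord $\gamma$ of $H_I$, choose $i$ for which $f_i(\gamma(1/2))$ is minimal. Along $\gamma$, each $f_k$ differs from its value at time $1/2$ by less than $w/2$. So $f_i-f_k<w$ along $\gamma$ for all $k$, that is, $\gamma\subset W_i$. The cube is separated, and Proposition \ref{prop-cube} is proved. \qed

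\subsection{Conclusion of the proofs}\label{sec-conclusion}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We use the identification \eqref{eq-defect-model}. By Proposition \ref{prop-bounded}, a given class in $H^*(D_E(\varphi^{\cK'}_\bullet))$ comes from the cube $\min(\varphi^{\cK'}_\bullet,e)$ for some $e<E$. Since $e<E$, the hypothesis on $\pb(\cK,\cK')$ provides functions $f_i$ to which Proposition \ref{prop-cube} applies. Let $H_\bullet$ be the resulting cube. By \eqref{eq-sandwich},
\[
\min(\varphi^{\cK'}_\bullet,e)\leq H_\bullet\leq\varphi^{\cK}_\bullet,
\]
so there is a strictly commutative diagram
\[
\begin{tikzcd}
D_E(\min(\varphi^{\cK'}_\bullet,e))\ar[r]\ar[d]&D_E(\varphi^{\cK'}_\bullet)\ar[d]\\
D_E(H_\bullet)\ar[r]&D_E(\varphi^{\cK}_\bullet).
\end{tikzcd}
\]
The lower left corner is acyclic by Proposition \ref{prop-acyclic}. Hence the class restricts to zero. The optimality of the constant $1$ is Proposition \ref{prop-sharp}.
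\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-descent}]
The construction of the \v{C}ech $A_\infty$ category and of the functor \eqref{eq-descent} in \cite[Section 8.1]{AGV} is purely algebraic, and applies to any cover. The functor is the identity on objects, so we have to show that $D(\cK)$ is acyclic for each pair of branes.

The cubes of the thickenings $\cK^{1/k}$ increase to $\varphi^{\cK}_\bullet$. By continuity, every class in $H^*(D(\cK)/T)$ is restricted from one of these thickenings. It vanishes by Theorem \ref{thm-main} with $E=1$. Thus $D(\cK)/T$ is acyclic.

The complex $D(\cK)$ is complete and has no $T$-torsion. A cocycle $z_0$ can therefore be written as $dy_0+Tz_1$, where $z_1$ is again a cocycle. Iterating gives $z_0=d\big(\sum_kT^ky_k\big)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-local}]
For the chosen metric we have $|\{f,g\}|\leq|df|\,|dg|$. The functions $\min(\operatorname{dist}(\cdot,K_i)/r,2)$ are $(1/r)$-Lipschitz, and can be uniformly approximated by smooth functions with almost the same Lipschitz constant. After affine renormalization, these show that both $\pb(\cK,\cK^r)$ and $\pb(\cK^r,\cK^{2r})$ are at most $r^{-2}\leq1/(4E)$. So Theorem \ref{thm-main} applies to both thickenings.

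All three covers have union $M$. Modulo $T^E$, each gives an exact sequence
\[
H^*(D)\to H^*(\Fuk_M)\to H^*(\Cech)\to H^{*+1}(D),
\]
and restriction is the identity on the second term. For $\cK^r$, the first map factors through restriction to $H^*(D(\cK))$, so it vanishes. Hence $H^*(\Fuk_M)$ injects into the \v{C}ech cohomology of $\cK^r$. A \v{C}ech class restricted from $\cK^{2r}$ maps to zero in $H^{*+1}(D(\cK^r))$, so it comes from $H^*(\Fuk_M)$. Conversely, the map from $H^*(\Fuk_M)$ factors through the \v{C}ech cohomology of $\cK^{2r}$. The resulting isomorphism respects composition because it is induced by an $A_\infty$ functor.
\end{proof}

\subsection{Two remarks}

\begin{rem}
The bound on the brackets was used only along chords of functions of $f_1,\ldots,f_N$. For a fixed pair of branes, one may therefore replace the uniform norm in Definition \ref{def-pb} by the supremum over the union of all paths from $L_0$ to $L_1$ which are everywhere tangent to the span of $X_{f_1},\ldots,X_{f_N}$. Theorems \ref{thm-main} and \ref{thm-descent} then hold for the morphisms between these branes.
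\end{rem}

\begin{rem}
Repeating a member of a cover changes neither $\pb$ nor the cohomology of the defect. By Proposition \ref{prop-sharp}, the best constant in Theorem \ref{thm-main} thus lies in $[1/4,1]$ for every $N\geq3$. We have not determined it. Nor do we claim that asymptotic involutivity is necessary for descent.
\end{rem}

\appendix

\section{Monotonicity with a margin}\label{sec-margin}

\begin{proof}[Proof of Lemma \ref{lem-contractible}]
When $E=0$ and $\max_tH(t,x)<\min_tH'(t,x)$ for all $x$, the lemma is the one-input case of \cite[Proposition 4.23 and Lemma 5.5]{AGV}. We check that each of the four steps of that proof applies to the data with $\mu>E$ under our hypothesis.

First, all cubes are deformed to regular ones by arbitrarily small perturbations \cite[Lemma 5.5]{AGV}. This is possible within $\{\mu>E\}$ because the condition is open.

Second, cubes of broken data are deformed to smooth cubes of unbroken data by changing the gluing parameters \cite[Lemma 4.25]{AGV}. The integrand defining $\mu$ vanishes on the strip-like ends, so gluing does not change $\mu$.

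Third, smooth cubes of unbroken data are compared with continuous ones by approximation. This again uses only that the condition is open.

Fourth, the space of unbroken data is projected to the contractible space of strips $\Sigma$ equipped with strip-like ends and a form $\alpha$ of weight $1$, and the fibres are shown to be convex and non-empty \cite[Lemma 4.24]{AGV}. For fixed $\alpha$, the margin is a concave function of the family of Hamiltonians, so $\{\mu>E\}$ is convex in each fibre. It remains to show that it is non-empty. This is the only place where a hypothesis on $H$ and $H'$ enters.

Identify $\Sigma$ with $\bR\times[0,1]$ so that the input end is $\{s\leq0\}$. Write $\alpha=d\tau$, where $\tau=t$ on the boundary and on both ends. For small $\delta>0$, the rectangle $[0,\delta]\times[0,1]$ misses the output end, and on it $\partial_t\tau>0$, so that $0\leq\tau\leq1$ there. Let $\rho(s)$ be a non-decreasing cutoff from $0$ to $1$ with derivative supported in $[0,\delta]$. Extend $H$ and $H'$ smoothly to $\bR\times M$, and set
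\[
H^\Sigma(s,t,x)=(1-\rho(s))\,H(\tau(s,t),x)+\rho(s)\,H'(\tau(s,t),x).
\]
This has the required form on the ends, and
\[
d_\Sigma H^\Sigma\wedge\alpha=(H'-H)(\tau,x)\,\rho'(s)\,\partial_t\tau\,ds\wedge dt.
\]
The function $\rho'\,\partial_t\tau$ is non-negative and has integral $1$. Hence $\mu\geq\min(H'-H)>E$.
\end{proof}

\end{document}
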